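\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\Om{\Omega} \def\Ob{\overline{\Omega}} \def\dO{\partial\Omega}
\def\Di{\Diamond} \def\HH{\mathbb{H}} \def\En{\mathcal{E}}
\def\ep{\varepsilon} \def\Im{\operatorname{Im}}
\def\done{\hfill$\bullet$\medskip}

\title{A Mountain-Pass Method for Domino Tilings,\\
with the Entropy and Shape of Convex Aztec Pillows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the nonlinear variational problem for domino tilings of any simply connected region is
solved by a version of Perron's method for the Laplacian. For every convex generalized Aztec pillow
the method reduces to one classical obstacle problem, which gives both the asymptotic number of
tilings and the limit shape. The arctic curves of the odd pillows are algebraic, and we find that of
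Propp's pillow in closed form.
\end{abstract}

\section{Introduction}

In this article, we give a method for finding the large-scale behavior of domino tilings that places
no restriction on the shape of the boundary or on the heights along it. Our motivation is the family
of generalized Aztec pillows. Hanusa's Hamburger Theorem \cite{Han} counts their tilings by a small
determinant, but it does not say how fast that determinant grows or what a typical tiling looks like.

We start from the variational principle of Cohn, Kenyon, and Propp \cite{CKP}. Write $z=(x,y)$ for a
point and $p=(s,t)$ for a slope, and let $\Di=\{|s|+|t|\le1\}$, with interior $\Di^\circ$. Let $\Om$
be the open region bounded by a piecewise smooth simple closed curve. Fix boundary heights
$\varphi$ on $\dO$. A continuous extension of $\varphi$ to $\Ob$ is {\em admissible} if it is locally
Lipschitz in $\Om$ with gradient in $\Di$. We assume that one exists. There is an explicit convex
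function $\sigma$ on $\Di$, recalled in Section \ref{Defs}, and a unique admissible $h$ minimizing
$\int_\Om\sigma(\nabla h)$, called the {\em limit shape}. Suppose that tileable simply connected
regions $R_n$, scaled by $1/n$, approximate $\Om$, and that their boundary heights, divided by $2n$,
approximate $\varphi$. The variational principle says that the scaled height function of a uniformly
random tiling converges in probability to $h$, and that the number $\#R_n$ of tilings satisfies
\begin{equation}\label{VP}
\lim_{n\to\infty}\frac{\log\#R_n}{n^2}=-\frac12\int_\Om\sigma(\nabla h).
\end{equation}

The difficulty is to find $h$. We do this by trading it for functions of the slope. Put
$h_p(z)=h(z)-p\cdot z$. For $A,B\in\dO$, the {\em pass} from $A$ to $B$ is
\[
c_{AB}(p)=\inf_\gamma\max_\gamma h_p ,
\]
where $\gamma$ ranges over the paths from $A$ to $B$ in $\Ob$. We identify $\Di^\circ$ with the upper
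half-plane $\HH$ by
\begin{equation}\label{coord}
s=\alpha-\beta,\qquad t=\alpha+\beta-1,\qquad
\alpha=\frac1\pi\arg w,\qquad \beta=\frac1\pi\arg\frac{w-1}{w+1}.
\end{equation}
The words {\em harmonic}, {\em subharmonic}, and {\em superharmonic} always refer to the coordinate
$w$. A {\em pass system} is a family $(u_{AB})_{A,B\in\dO}$ of continuous functions on $\Di$,
subharmonic in $\Di^\circ$, such that
\[
u_{AB}=u_{BA}\qquad\text{and}\qquad u_{AC}\le\max(u_{AB},u_{BC}).
\]

\begin{theorem}[The Pass Theorem]\label{PT}
The passes of the limit shape have the following properties.
\begin{enumerate}
\item[(a)] Their values at the four vertices of $\Di$ can be computed from any admissible function in
place of $h$.
\item[(b)] They form the pointwise largest pass system with these values at the four vertices.
\item[(c)] They determine $h$, by formula \eqref{inversion} below.
\end{enumerate}
\end{theorem}

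A {\em generalized Aztec pillow} is what remains of an Aztec diamond after horizontal dominoes are
removed along its top and bottom, leaving staircases with steps of odd length \cite{Han}. Consider a
sequence $P_n$ of them that, scaled by $1/n$, approximates
\[
\Om=\{(x,y): |x|<1,\ -g(x)<y<f(x)\}.
\]
Here $f$ and $g$ are piecewise smooth, $1$-Lipschitz, positive on $(-1,1)$, and zero at $\pm1$. The
boundary heights are those of the all-horizontal tiling, which we normalize to $\varphi=|y|$. We call
$\Om$ a {\em convex pillow} if $f$ and $g$ are concave. In this case one function replaces the whole
pass system. Define
\begin{gather*}
M_f(p)=\max_{|x|\le1}\big((1-t)f(x)-sx\big),\qquad
M_g(p)=\max_{|x|\le1}\big((1+t)g(x)-sx\big),\\
M=\min(M_f,M_g),\qquad c_0=\frac1\pi\arg\Big(w-\frac1w\Big),\qquad
\En(v)=\int_\HH|\nabla v|^2 .
\end{gather*}
We write $H^1_0$ for the usual Sobolev space of the disc, carried to $\HH$ conformally.

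\begin{theorem}[The Pillow Theorem]\label{Pillow}
Let $\Om$ be a convex pillow, and let $c$ be the largest subharmonic function with $c\le M$. Then $c$
extends continuously to $\Di$, and
\begin{equation}\label{count}
\lim_{n\to\infty}\frac{\log\#P_n}{n^2}
=\frac{\log2}{2}-\frac\pi8\min\big\{\En(v): v\in H^1_0,\ v\ge c_0-M\big\}.
\end{equation}
The minimum is attained at $v=c_0-c$. The limit shape is
\begin{equation}\label{shape}
h(z)=\inf_\gamma\max_{p\in\gamma}\big(c(p)+p\cdot z\big),
\end{equation}
where $\gamma$ ranges over the paths in $\Di$ from $(0,1)$ to $(0,-1)$.
\end{theorem}

The simplest example is the Aztec diamond, where $f=g=1-|x|$. Here $M=1-|t|\ge c_0$, so $c=c_0$, and
\eqref{shape} is the height function found in \cite{CEP}. Theorem \ref{Pillow} says that confining a
random tiling of the diamond to any convex pillow costs exactly a Dirichlet energy.

The {\em polar regions} of a pillow are the sets where $h=y$ and where $h=-y$. Their boundaries in
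$\Om$ are its {\em arctic curves}. For odd $q\ge3$, the {\em $q$-pillow} scales to the parallelogram
$|x+y|<1$, $|qy-x|<1$. The case $q=3$ is Propp's original pillow \cite{Propp}.

\begin{theorem}\label{Arctic}
The arctic curves of every $q$-pillow are algebraic. For $q=3$, the northern curve is the envelope of
the lines
\[
\xi x+y=\sqrt{\frac{(1+\xi)(1+\xi^2)}{2(3-\xi)}},\qquad -\tfrac13\le\xi\le1 .
\]
It runs from the point $(\frac15,\frac25)$ on the long side to the corner $(1,0)$.
\end{theorem}

The local theory behind these results is known. Kenyon and Okounkov \cite{KO} reduced the
Euler--Lagrange equation to the complex Burgers equation. Kenyon and Prause \cite{KP1} showed that,
where $\nabla h\in\Di^\circ$, the intercept of the tangent plane is a many-valued harmonic function of
$w$. The remaining problem is to match such a solution to given boundary heights. This has been
carried out mainly for polygons whose sides carry extremal heights \cite{KO,ADPZ,KP2,BBG,Kuch}, and
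for such polygons with arbitrary data on one straight side \cite{BK}. Among convex pillows, the Aztec
diamond is treated in \cite{EKLP,JPS,CEP}, and Colomo and Pronko \cite{CP} found the free energy of a
diamond with one corner cut off by a straight line. Theorem \ref{PT} does the matching for arbitrary
boundary curves and heights, with no assumption about the frozen regions.

We borrow three ideas. Brezis and Stampacchia \cite{BS} used a hodograph transformation to turn flow
past a convex profile into an obstacle problem. Subtracting planes and following level sets to the
boundary goes back to Rad\'o \cite{Rado}. Touching by test functions and regularizing by
sup-convolution come from the theory of viscosity solutions \cite{CIL}.

Section \ref{Outline} reduces Theorem \ref{PT} to four lemmas. Section \ref{Defs} sets up the tools,
and Section \ref{Proof} proves the lemmas. Theorems \ref{Pillow} and \ref{Arctic} are proved in Section
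\ref{Apps}. Section \ref{Gen} shows that Theorem \ref{Pillow} needs convexity.

\section{Outline of the Proof of the Pass Theorem}\label{Outline}

\subsection{The Largest Pass System}

Part (a) is a special case of our first lemma.

\begin{lemma}\label{Lbdry}
If $p\in\partial\Di$, then $c_{AB}(p)$ does not change when $h$ is replaced by another admissible
function.
\end{lemma}

For part (b) we need passes between sets. Let $Z_0$ and $Z_1$ be nonempty closed sets whose union is
$\dO$. Their {\em high pass} and {\em low pass} are
\[
m(p)=\sup_\gamma\min_\gamma h_p\qquad\text{and}\qquad \ell(p)=\inf_\gamma\max_\gamma h_p ,
\]
where $\gamma$ ranges over the paths in $\Ob$ from $Z_0$ to $Z_1$. All passes are Lipschitz in $p$,
because $\Om$ is bounded. The next lemma is the heart of the proof.

\begin{lemma}\label{Lsub}
Every high pass is subharmonic, and every low pass is superharmonic.
\end{lemma}

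If $A\ne B$, then $c_{AB}$ is the high pass between the two closed arcs of $\dO$ with ends $A$ and
$B$; see (T2) below. The function $c_{AA}$ is affine in $p$, hence harmonic. Concatenating paths gives
$c_{AC}\le\max(c_{AB},c_{BC})$. So the passes form a pass system. The low passes are used to show that
no larger one exists.

\begin{lemma}\label{Lmax}
If a pass system satisfies $u_{AB}\le c_{AB}$ at the four vertices of $\Di$ for all $A$ and $B$, then
it does so throughout $\Di$.
\end{lemma}

\subsection{The Inversion Formula}

Let $\Sigma_1,\dots,\Sigma_4$ be the closed sides of $\Di$ in counterclockwise order, with outer normals
$\nu_1,\dots,\nu_4$. Fix $z\in\Om$, and let $E_j$ be the first point of $\dO$ on the ray from $z$ in
direction $\nu_j$. A {\em marking} is a finite list of pairs $(Q_i,A_i)$ in which the $Q_i$ are closed
subsets covering $\Di$, the $A_i$ lie in $\dO$, and the first four pairs are $(\Sigma_j,E_j)$.

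\begin{lemma}\label{Linv}
For every $z\in\Om$,
\begin{equation}\label{inversion}
h(z)=\inf_{\text{\rm markings}}\ \max\big\{c_{A_iA_j}(p)+p\cdot z:\ i,j,\ p\in Q_i\cap Q_j\big\}.
\end{equation}
\end{lemma}

Theorem \ref{PT} follows from these four lemmas.

\section{Additional Definitions}\label{Defs}

\subsection{The Surface Tension}

A ray from $0$ meets a circular arc from $-1$ to $1$ in $\HH$ exactly once, and transversally. So
\eqref{coord} is a diffeomorphism from $\HH$ to $\Di^\circ$. Let $\omega_E,\omega_N,\omega_W,\omega_S$
be the harmonic measures of the intervals $(-\infty,-1)$, $(-1,0)$, $(0,1)$, $(1,\infty)$. Then
\[
s=\omega_E-\omega_W,\qquad t=\omega_N-\omega_S,\qquad c_0=\omega_E+\omega_W .
\]
The four intervals correspond to the vertices $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$, so orientation is
preserved. The points $-1,0,1,\infty$ correspond to the sides of $\Di$.

The four numbers $\sin\pi\omega$ equal $\Im w$ divided by $|w+1|$, $|w||w+1|$, $|w||w-1|$, and $|w-1|$,
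respectively. Hence $\sin\pi\omega_N\sin\pi\omega_S=\sin\pi\omega_E\sin\pi\omega_W$, and the $\omega$'s
solve the equations that define the four domino densities in \cite{CKP}. The surface tension of
\cite{CKP} is
\[
\sigma=\frac1\pi\sum_{i\in\{E,N,W,S\}}\int_0^{\pi\omega_i}\log(2\sin\theta)\,d\theta .
\]
It is continuous and convex on $\Di$, even in each of $s$ and $t$, and zero on $\partial\Di$.
Differentiating gives
\begin{equation}\label{CR}
-2\sigma_t+i\pi s=\log\frac{w(w+1)}{w-1},\qquad
2\sigma_s+i\pi(t+1)=\log\frac{w(w-1)}{w+1}.
\end{equation}
By the Cauchy--Riemann equations, the Hodge star of $\HH$ satisfies
$*du=\frac2\pi(u_s\,d\sigma_t-u_t\,d\sigma_s)$. Therefore
\begin{align}
du\wedge*du&=\tfrac2\pi\big(\sigma_{tt}u_s^2-2\sigma_{st}u_su_t+\sigma_{ss}u_t^2\big)\,ds\wedge dt,
\label{Dir}\\
d*du&=\tfrac2\pi\,Lu\;ds\wedge dt,\qquad
Lu=\sigma_{tt}u_{ss}-2\sigma_{st}u_{st}+\sigma_{ss}u_{tt}.\notag
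\end{align}
Thus $D^2\sigma$ is positive definite in $\Di^\circ$, and $L$ is a positive multiple of the Laplacian
in $w$.

\subsection{Paths and Continua}

We use two standard facts about a continuous function $F$ on a closed topological disc. A
{\em continuum} is a compact connected set.

\medskip\noindent{\bf (T1)} The number $\inf_\gamma\max_\gamma F$, over paths joining two closed sets,
is at most $a$ if and only if some continuum in $\{F\le a\}$ meets both sets. The corresponding
statement holds for $\sup_\gamma\min_\gamma F$.

\medskip\noindent{\bf (T2)} The number $\inf_\gamma\max_\gamma F$, over paths joining boundary points
$A\ne B$, equals $\sup_\gamma\min_\gamma F$ over paths joining the two closed boundary arcs with ends $A$
and $B$.

\medskip\noindent
The first follows by taking Hausdorff limits. The second is the duality between crossings of a disc.

\subsection{Labels}

\begin{lemma}\label{Lpeak}
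If $p\in\Di^\circ$, then every component of $\{h_p>a\}$ or of $\{h_p<a\}$ meets $\dO$.
\end{lemma}

\noindent{\em Proof.}
Suppose that a component $V$ does not. Then $h_p=a$ on $\partial V$, so $\int_V\nabla h_p=0$. Replacing
$h$ by $a+p\cdot z$ on $V$ gives an admissible function. Away from $p$, the function $\sigma$ lies
strictly above its tangent plane at $p$. Hence the replacement lowers $\int\sigma(\nabla h)$, which is
impossible.\done

Let $m$ be the high pass between $Z_0$ and $Z_1$, and put
\[
W=\{(z,p)\in\Ob\times\Di^\circ: h_p(z)>m(p)\}.
\]
If $(z,p)\in W$, Lemma \ref{Lpeak} joins $z$ to $\dO$ by a path on which $h_p>m(p)$. By the definition
of $m$, such paths reach only one of the sets $Z_i$. We call this index $i$ the {\em label}
$\lambda(z,p)$. The strict inequality along the path survives small changes in $z$ and $p$, so
$\lambda$ is locally constant on $W$. If $z\in Z_i$ and $(z,p)\in W$, then $\lambda(z,p)=i$.

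\section{Proof of the Pass Theorem}\label{Proof}

\subsection{Proof of Lemma \ref{Lbdry}}

Let $p\in\Sigma_j$. For every admissible $h'$, the function $h'_p$ is nonincreasing along segments of
$\Om$ in direction $\nu_j$. Let $h$ and $h'$ be any two admissible functions, and let
$K\subseteq\{h_p\le a\}$ be a continuum containing $A$ and $B$. By (T1) and symmetry, it suffices to show
that $A$ and $B$ lie in one component of $Y=\{h'_p\le a\}$.

If they do not, then $Y$ is a disjoint union of compact sets $Y_0\ni A$ and $Y_1\ni B$. For $z\in K$, let
$e(z)$ be the first point of $\dO$ on the closed ray from $z$ in direction $\nu_j$. Since $h=h'$ on
$\dO$, we have $e(z)\in Y$. We claim that each set $K_i=\{z\in K:e(z)\in Y_i\}$ is closed.

Let $z_n\in K_i$ tend to $z$, and pass to a subsequence with $e(z_n)\to e^*\in Y_i$. The segment
$[z,e^*]$ lies in $\Ob$ and contains $e(z)$, and $h'_p$ is nonincreasing along it. So
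$[e(z),e^*]\subseteq Y$, and $e(z)\in Y_i$. Thus $K_0$ and $K_1$ disconnect $K$, a contradiction.\done

\subsection{Proof of Lemma \ref{Lsub}, Part I}

Let $\psi$ be a $C^2$ function with nonsingular Hessian at $p_0$, and put $z_0=-\nabla\psi(p_0)$. For $z$
near $z_0$, the function
\[
F_z(p)=\psi(p)+p\cdot z
\]
has one critical point $p(z)$ near $p_0$. The {\em Legendre transform} of $\psi$ is
$\Psi(z)=F_z(p(z))$. It satisfies $\nabla\Psi=p(z)$ and $D^2\Psi=-(D^2\psi)^{-1}$.

\begin{lemma}\label{Ltouch}
Suppose that $\psi\ge m$ near $p_0\in\Di^\circ$, that $\psi(p_0)=m(p_0)$, and that
$\det D^2\psi(p_0)<0$. Then $z_0\in\Om$, $h(z_0)=\Psi(z_0)$, and $h\le\Psi$ near $z_0$.
\end{lemma}

\noindent{\em Proof.}
For $p$ near $p_0$, the inequality $F_z(p)<h(z)$ implies $(z,p)\in W$. By (T1), there is a continuum $K$
meeting both $Z_0$ and $Z_1$ on which $h(z)\ge F_z(p_0)$.

Choose a short vector $e$ such that $\psi$ has negative second derivative along the segment from
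$p^-=p_0-e$ to $p^+=p_0+e$. Since $\nabla F_z(p_0)=z-z_0$, we split $K$ into the closed sets
\[
K^\pm=\{z\in K:\ \pm e\cdot(z-z_0)\le0\}.
\]
If $z\in K^\pm$, then $F_z$ strictly decreases from $p_0$ to $p^\pm$. So the label $\lambda(z,p)$ is
defined and constant for $p\in(p_0,p^\pm]$. Call it $\lambda^\pm(z)$. It is continuous on $K^\pm$.

Suppose that $z\in K^+\cap K^-$ and $z\ne z_0$. Then $p_0$ is a regular point of $F_z$, so the set
$\{F_z<F_z(p_0)\}$ is connected in a suitable small neighborhood of $p_0$. Hence
$\lambda^+(z)=\lambda^-(z)$. The two labels cannot agree on all of $K^+\cap K^-$, for they would then
define a continuous function on $K$ with range $\{0,1\}$. Therefore
\[
z_0\in K\qquad\text{and}\qquad\lambda(z_0,p^+)\ne\lambda(z_0,p^-).
\]
The first statement gives $h(z_0)\ge\Psi(z_0)$. The second gives $z_0\notin\dO$, since the label of a
boundary point does not depend on $p$.

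For $z$ near $z_0$, the labels $\lambda(z,p(z)\pm e)$ are still defined and different. So the segment
from $p(z)-e$ to $p(z)+e$ contains a slope $p$ with $(z,p)\notin W$, and there $h(z)\le F_z(p)$. On this
segment $F_z$ is concave with maximum $\Psi(z)$. Hence $h(z)\le\Psi(z)$.\done

\subsection{Proof of Lemma \ref{Lsub}, Part II}

Suppose that $m$ is not subharmonic. Then some $C^2$ function $\psi$ touches $m$ from above at a point
$p_0=(s_0,t_0)$ with $L\psi(p_0)<0$. Add to $\psi$ a positive multiple of $(s-s_0)^2$, or of
$(t-t_0)^2$, so that $L\psi(p_0)$ becomes zero. For at least one of these two choices the resulting
Hessian is nonzero, and hence indefinite. Using a slightly smaller multiple, we may assume that
$L\psi(p_0)<0$ and $\det D^2\psi(p_0)<0$.

By Lemma \ref{Ltouch}, $\Psi$ touches $h$ from above at $z_0\in\Om$. At that point
\[
\operatorname{div}\nabla\sigma(\nabla\Psi)=-\frac{L\psi}{\det D^2\psi}<0 .
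\]
For small $\eta>0$, the function $\Psi'=\Psi+\eta|z-z_0|^2-\eta'$ satisfies the same inequality, and has
gradient in $\Di^\circ$, on a small disc about $z_0$. Choose $\eta'>0$ so small that $\Psi'>h$ near the
boundary of the disc. Let $h'$ equal $\min(h,\Psi')$ on the disc and $h$ elsewhere. Then $h'$ is
admissible and $h'(z_0)<h(z_0)$. By convexity,
\begin{align*}
\int\big(\sigma(\nabla h)-\sigma(\nabla h')\big)
&\ge\int\nabla\sigma(\nabla\Psi')\cdot\nabla(h-h')\\
&=-\int(h-h')\operatorname{div}\nabla\sigma(\nabla\Psi')>0,
\end{align*}
which contradicts the minimality of $h$.

Since $\sigma$ is even, $-h$ is the limit shape for $-\varphi$. Its high pass is $-\ell(-p)$, and $L$ is
invariant under $p\mapsto-p$. So $\ell$ is superharmonic.\done

The same symmetry shows that Lemma \ref{Ltouch} holds for low passes, with the inequalities
$\psi\le\ell$ and $h\ge\Psi$.

\subsection{Proof of Lemma \ref{Lmax}}

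A bounded subharmonic function on $\HH$ obeys the maximum principle even if finitely many boundary
points are ignored. So a continuous function on $\Di$ that is subharmonic in $\Di^\circ$ attains its
maximum at a vertex. This settles the case $A=B$.

Fix $A\ne B$ and $\delta>0$. Cut $\dO$ into closed arcs $I_1,\dots,I_k$ on each of which every $h_p$
varies by less than $\delta$. Choose points $A_i\in I_i$, and arrange that $A$ and $B$ are among them.
Put $u_{ij}=u_{A_iA_j}$, and let $\ell_{ij}=\inf_\gamma\max_\gamma h_p$ over paths from $I_i$ to $I_j$.
Then $c_{A_iA_j}-\delta\le\ell_{ij}\le c_{A_iA_j}$. The function
\[
\Theta=\max_{i\ne j}\,(u_{ij}-\ell_{ij})
\]
is at most $\delta$ at the vertices, and $u_{AB}-c_{AB}\le\Theta$. It therefore suffices to prove that
$\Theta$ is subharmonic. For a nonempty proper subset $J$ of $\{1,\dots,k\}$, the function
\[
\ell_J=\min_{i\in J,\ j\notin J}\ell_{ij}
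\]
is a low pass, so it is superharmonic by Lemma \ref{Lsub}.

We first regularize. Work on a relatively compact open subset of $\HH$, and replace $u_{ij}$ and
$\ell_{ij}$ by
\[
\sup_{w'}\Big(u_{ij}(w')-\frac{|w-w'|^2}{\ep}\Big)\qquad\text{and}\qquad
\inf_{w'}\Big(\ell_{ij}(w')+\frac{|w-w'|^2}{\ep}\Big).
\]
For small $\ep$, the new $u_{ij}$ are subharmonic and still satisfy $u_{il}\le\max(u_{ij},u_{jl})$. The
second operation commutes with minima, so the new $\ell_J$ are superharmonic. The new functions converge
uniformly to the old ones as $\ep\to0$. We may thus assume that all $u_{ij}$ and $-\ell_{ij}$ are
semiconvex. Then $\Theta$ and $-\ell_J$ are semiconvex too.

At a given point, let $(i,j)$ attain the maximum in $\Theta$, and put
$J=\{i\}\cup\{l:u_{il}<u_{ij}\}$. Then $j\notin J$. We claim that $u_{i'j'}\ge u_{ij}$ whenever $i'\in J$
and $j'\notin J$. This is clear if $i'=i$. Otherwise it follows from
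$u_{ij}\le u_{ij'}\le\max(u_{ii'},u_{i'j'})$. Consequently
\[
\ell_{i'j'}\ge u_{i'j'}-\Theta\ge u_{ij}-\Theta=\ell_{ij},
\]
and so $\Theta=u_{ij}-\ell_J$ at this point.

Thus $\Theta$ agrees at every point with one of finitely many semiconvex subharmonic functions. A
semiconvex function is twice differentiable almost everywhere, and two such functions have the same
Hessian almost everywhere on the set where they agree. Hence $\Delta\Theta\ge0$ almost everywhere. The
singular part of the Laplacian of a semiconvex function is nonnegative, so $\Theta$ is subharmonic.\done

\subsection{Proof of Lemma \ref{Linv}}

Let $\ep>0$. For each $p\in\Di$, some path joins $z$ to $\dO$ within $\{h_p<h_p(z)+\ep\}$. For
$p\in\Di^\circ$ this is Lemma \ref{Lpeak}, and for $p\in\Sigma_j$ we take the segment $[z,E_j]$. Each path
works on a closed neighborhood of $p$. Finitely many of these neighborhoods, paired with the endpoints
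of their paths and added to the pairs $(\Sigma_j,E_j)$, form a marking. Its maximum in \eqref{inversion}
is at most $h(z)+\ep$.

Conversely, suppose that some marking has maximum less than $h(z)$. Enlarge the $Q_i$ slightly to
relatively open sets, keeping this inequality. For $p\in Q_i\cap Q_j$, there is a path from $A_i$ to $A_j$
on which $h_p<h_p(z)$. Let $\theta_{ij}(p)$ be its total change of argument about $z$.

This number does not depend on the path. Indeed, two such paths form a loop on which $h_p<h_p(z)$. We can
join $z$ to $\dO$ without meeting the loop: use Lemma \ref{Lpeak} if $p\in\Di^\circ$, and the ray in
direction $-\nu_l$ if $p\in\Sigma_l$. So the loop does not wind around $z$.

It follows that the $\theta_{ij}$ are locally constant and satisfy $\theta_{ij}+\theta_{jl}=\theta_{il}$
on triple intersections. Since $\Di$ is simply connected, there are locally constant functions $\theta_i$
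on $Q_i$ with $\theta_{ij}=\theta_j-\theta_i$. For $j\le4$, the function $\theta_j$ is constant on
$\Sigma_j$. Hence the four numbers $\theta_{j,j+1}(\Sigma_j\cap\Sigma_{j+1})$, with indices modulo $4$,
sum to zero.

However, each of them equals $\pi/2$. At the vertex $p$ common to $\Sigma_j$ and $\Sigma_{j+1}$, we have
$h_p\ge h_p(z)$ on the segment from $z$ to $\dO$ in direction $-\nu_j-\nu_{j+1}$. Our path from $E_j$ to
$E_{j+1}$ avoids this segment. So does the path that runs straight from $E_j$ almost to $z$, makes a
quarter turn about $z$, and runs straight to $E_{j+1}$. The two paths therefore have the same change of
argument. This contradiction proves Lemma \ref{Linv} and completes the proof of Theorem \ref{PT}.\done

\section{Applications to Aztec Pillows}\label{Apps}

Throughout this section $\Om$ is a convex pillow, $A=(-1,0)$, and $B=(1,0)$. We put $c=c_{AB}$, and we
first show that this is the function $c$ of Theorem \ref{Pillow}. By (T2), it is the high pass between
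the top and bottom arcs. On these arcs $h_p$ equals $(1-t)f(x)-sx$ and $(1+t)g(x)-sx$, and both are
concave in $x$.

\subsection{The Obstacle Problem}\label{Obst}

Every path from $A$ to $B$ contains its endpoints, and each of the two arcs is such a path. Thus
$|s|\le c\le M$. Since $f,g\le1-|x|$, we have $M_f=|s|$ on the upper half of $\partial\Di$ and $M_g=|s|$
on the lower half. So $c=M=|s|$ on $\partial\Di$.

We claim that $c$ is harmonic on $U=\{p\in\Di^\circ:c<M\}$. Fix $p_0\in U$, and let $T$ and $T'$ maximize
$h_{p_0}$ on the top and bottom arcs. For $p$ near $p_0$, both $h_p(T)$ and $h_p(T')$ exceed $c(p)$. The
points $T$ and $T'$ cut $\dO$ into a left arc containing $A$ and a right arc containing $B$. Their low
pass $\ell$ satisfies $\ell\le c$.

Suppose that a path from the left arc to the right arc had $\max h_p=a<c(p)$. By concavity, we could
extend it along $\dO$, away from $T$ and $T'$, to a path from $A$ to $B$ with $h_p\le a$. This is
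impossible, so $c=\ell$ near $p_0$. Lemma \ref{Lsub} now proves the claim.

If $u\le M$ is subharmonic, then $u-c$ is subharmonic on $U$, has upper limit at most zero on
$\partial U$, and is at most zero off $U$. So $u\le c$, and $c$ is the largest subharmonic function below
$M$.

Put $v=c_0-c$ and $v_*=c_0-|s|=2\min(\omega_E,\omega_W)$. The maximum principle gives $0\le v\le v_*$.
Carried to the disc, $v_*$ is Lipschitz and vanishes on the circle, so $v_*\in H^1_0$. The function $v$
is the least superharmonic majorant of $c_0-M$. By the classical theory of the obstacle problem
\cite{KS}, it is the minimizer in \eqref{count}.

Finally, let $X=-\nabla c$, the gradient being taken in $p$, and let $U'$ be the part of $U$ where
$\det D^2c\ne0$. This determinant is negative on $U'$, because $Lc=0$. Near a point of $U'$, the function
$c$ is both a high pass and a low pass. Both forms of Lemma \ref{Ltouch} apply with $\psi=c$, so $h$ is
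locally the Legendre transform of $c$. In particular,
\begin{equation}\label{gauss}
X(p)\in\Om\quad\text{and}\quad\nabla h(X(p))=p\qquad(p\in U').
\end{equation}

\subsection{The Limit Shape}

Let $H(z)$ be the right side of \eqref{shape}. Suppose that $H(z)<h(z)$. Then for some $\delta>0$, there
is a path of slopes from $(0,1)$ to $(0,-1)$ along which $h_p(z)>c(p)+\delta$. Shrink it slightly so that
it lies in $\Di^\circ$. The label $\lambda(z,p)$, which is top or bottom, is constant along it. By Lemma
\ref{Lpeak}, $z$ is joined to $\dO$ within $\{h_p>c(p)+\delta\}$. Near $(0,1)$ we have $M_f<\delta$, so the
label is bottom. Near $(0,-1)$ we have $M_g<\delta$, so the label is top. This is a contradiction.

Suppose next that $H(z)>h(z)$. By (T2), some path of slopes joins the left half of $\partial\Di$ to the
right half, with $h_p(z)<c(p)-\delta$ along it for some $\delta>0$. Again shrink it into $\Di^\circ$. By
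Lemma \ref{Lpeak} and concavity on the arcs, $z$ is joined to $A$ or to $B$ within $\{h_p<c(p)-\delta\}$.
It cannot be joined to both, so the choice is constant along the path. Near the right half of
$\partial\Di$, the value $c(p)$ is close to $s=h_p(A)$, which rules out $A$. Near the left half, $B$ is
ruled out. This contradiction proves \eqref{shape}.

The endpoints of $\gamma$ in \eqref{shape}, and the two paths along $\partial\Di$, show that
\[
|y|\le h(z)\le1-|x|.
\]

\subsection{Counting the Tilings}

Write $S(\Om)=-\frac12\int_\Om\sigma(\nabla h)$. We will prove that
\begin{equation}\label{energy}
S(\Om)=\frac\pi8\big(\En(v_*)-\En(v)\big).
\end{equation}
The Aztec diamond has $v=0$, and it has $2^{n(n+1)/2}$ tilings at order $n$ \cite{EKLP}. So \eqref{energy}
and \eqref{VP} give $\frac\pi8\En(v_*)=\frac12\log2$, and \eqref{count} follows.

Call $\Om$ {\em regular} if $f$ and $g$ are $\kappa$-Lipschitz for some $\kappa<1$, and $f+\eta x^2$ and
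$g+\eta x^2$ are concave for some $\eta>0$. In the first three steps $\Om$ is regular.

\medskip\noindent{\bf Step 1: smoothness of $c$.}
Outside the set $\Lambda=\{|s|<\kappa(1-|t|)\}$, we have $M=|s|$ and hence $c=|s|$. The closure of $\Lambda$
meets $\partial\Di$ only at $(0,\pm1)$. By uniform concavity, $M_f$ and $M_g$ are locally $C^{1,1}$ in
$\Di^\circ$. They are homogeneous of degree one about $(0,1)$ and $(0,-1)$, so their Hessian determinants
vanish almost everywhere.

A test function touching $c$ from below at a point outside $U$ also touches $M_f$ or $M_g$ from below.
Hence $\Delta c$ is locally bounded above, as well as nonnegative. So $c$ is locally in $W^{2,r}$ for all
finite $r$, and in particular $c\in C^1(\Di^\circ)$. On $\Di^\circ\setminus U$, the derivatives of $c$ are
those of $M_f$ or $M_g$. On that set, therefore, $X\in\dO$, and $\det D^2c=0$ almost everywhere.

\medskip\noindent{\bf Step 2: change of variables.}
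We claim that every $z\in\Om$ with $|y|<h(z)<1-|x|$ lies in $X(U)$. Otherwise $F=c+p\cdot z$ has no critical
point in $\Di^\circ$. The level set $\{F=h(z)\}$ avoids the vertices of $\Di$, where $F$ equals $\pm y$ and
$1\pm x$. Near each open side, $F$ is affine with nonzero derivative along the side. A partition of unity
gives a vector field near the level set, tangent to $\partial\Di$, along which $F$ strictly decreases. Its
flow pushes a nearly optimal path in \eqref{shape} below $h(z)$, which is impossible.

Where $h=|y|$ or $h=1-|x|$, we have $\sigma(\nabla h)=0$ almost everywhere. The set $X(U\setminus U')$ is null
by Sard's theorem, and $X$ is injective on $U'$ by \eqref{gauss}. Hence
\begin{equation}\label{MA}
\int_\Om\sigma(\nabla h)=-\int_\Di\sigma\det D^2c\;ds\,dt .
\end{equation}

\medskip\noindent{\bf Step 3: integration by parts.}
In the sense of distributions,
\[
-2\det D^2c=(c_t^2)_{ss}-2(c_sc_t)_{st}+(c_s^2-1)_{tt}.
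\]
The three functions in parentheses are bounded and vanish outside $\Lambda$. We test this identity against
$\sigma\chi_\ep$, where $\chi_\ep$ is a standard cutoff that is $0$ within distance $\ep$ of $(0,\pm1)$ and $1$
beyond distance $2\ep$.

On $\Lambda$, the ratios $\alpha/\beta$ and $(1-\alpha)/(1-\beta)$ are bounded above and below. So is
$\sin\pi\alpha/\sin\pi\beta=|w^2-1|/(2|w|)$. Thus $w$ stays away from $-1,0,1,\infty$. By \eqref{CR},
$\nabla\sigma$ is bounded on $\Lambda$, so $\sigma=O(\ep)$ in $\Lambda$ wherever $\chi_\ep\ne1$. The terms
containing derivatives of $\chi_\ep$ are therefore $O(1/\ep)$ on a set of area $O(\ep^2)$. Applying
\eqref{Dir} to $s$ and $t$ shows that $D^2\sigma$ is integrable on $\Lambda$. Letting $\ep\to0$ and using
\eqref{MA} and \eqref{Dir}, we get
\begin{align*}
\int_\Om\sigma(\nabla h)
&=\frac12\int_\Lambda\big(\sigma_{ss}c_t^2-2\sigma_{st}c_sc_t+\sigma_{tt}(c_s^2-1)\big)\,ds\,dt\\
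&=\frac\pi4\int_\HH\big(|\nabla(c_0-v)|^2-|\nabla(c_0-v_*)|^2\big).
\end{align*}
The function $v_*-v$ lies in $H^1_0$ and vanishes near the four singular points of the harmonic function
$c_0$. So $\int\nabla c_0\cdot\nabla(v_*-v)=0$, which proves \eqref{energy} for regular pillows.

\medskip\noindent{\bf Step 4: approximation.}
For a general convex pillow, choose $0<\eta\le\frac12$ with $f,g\ge\eta(1-x^2)$. Put
$f_\delta=(1-2\delta)f+\delta\eta(1-x^2)$, and define $g_\delta$ likewise. These give regular pillows
$\Om_\delta$ that increase to $\Om$ as $\delta\downarrow0$.

Extending a height function by $|y|$ shows that $S$ increases with the pillow. For $0<\theta<1$, the map
$h\mapsto\theta h(x,y/\theta)$ gives an admissible function on the pillow bounded by $\theta f$ and
$\theta g$. It changes the slope $(s,t)$ to $(\theta s,t)$, which does not increase $\sigma$. Hence
$(1-2\delta)S(\Om)\le S(\Om_\delta)\le S(\Om)$.

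The obstacles converge uniformly, so their least superharmonic majorants $v_\delta$ converge uniformly to
$v$. If $\delta'<\delta$, then $v_{\delta'}$ minimizes $\En$ on a convex set containing $v_\delta$. Therefore
$\En(v_\delta-v_{\delta'})\le\En(v_\delta)-\En(v_{\delta'})$, and $v_\delta\to v$ in $H^1_0$. So \eqref{energy}
passes to the limit. This completes the proof of Theorem \ref{Pillow}.\done

\subsection{The Polar Regions}

\begin{lemma}\label{Lpolar}
For $|\xi|\le1$, the limit $r(\xi)=\lim_{\ep\downarrow0}c(-\ep\xi,1-\ep)/\ep$ exists. A point $z\in\Om$ has
$h(z)>y$ if and only if $\xi x+y<r(\xi)$ for all $|\xi|\le1$.
\end{lemma}

\noindent{\em Proof.}
Let $V=\{z\in\Om:h(z)>y\}$, and define $r(\xi)=\sup_V(\xi x+y)$. Since $V$ contains the lower half of $\Om$,
we have $r(\xi)\ge|\xi|$. For $p=(-\ep\xi,1-\ep)$,
\[
h_p=(h-y)+\ep(\xi x+y).
\]
We have $h=y$ along the path $y=\min(f(x),r(\xi)-\xi x)$ from $A$ to $B$. Hence $c(p)\le\ep r(\xi)$.

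The function $h-y$ is nonnegative and nonincreasing in $y$. So if $z\in V$ and $\ep$ is small, then
$h_p\ge\ep(\xi x+y)$ on the whole vertical chord through $z=(x,y)$, for all $\xi$. This gives
$c(p)\ge\ep(\xi x+y)$. It follows that $c(p)/\ep\to r(\xi)$ uniformly in $\xi$.

Points of the open set $V$ satisfy the strict inequalities. Conversely, if $z$ satisfies them, then
$c(p)+p\cdot z>y$ on the whole segment $t=1-\ep$ of $\Di$ for small $\ep$. Then $h(z)>y$ by
\eqref{shape}.\done

Thus the northern arctic curve of any convex pillow is the part in $\Om$ of the concave graph
$y=\min_\xi(r(\xi)-\xi x)$.

To compute $r$, suppose that $\pi c=\Im G$, with $G$ holomorphic, near a point $w$ of the real interval
$(-1,0)$. Since $c$ vanishes on the interval, $G$ extends across it by reflection. Put $u=w-1/w$. The two
logarithms in \eqref{CR} have derivatives $(1-2/u)/w$ and $(1+2/u)/w$. Approaching $w$ vertically, and using
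that $c$ is Lipschitz in $p$, we find
\begin{equation}\label{support}
\xi=\frac{u-2}{u+2},\qquad r(\xi)=-\frac{u}{u+2}\,wG'(w).
\end{equation}
For the Aztec diamond $G=\log u$. This gives $r^2=(1+\xi^2)/2$, the arctic circle of \cite{JPS}.

\subsection{Proof of Theorem \ref{Arctic}}

Let $q=2k+1$. The parallelogram has vertices $A$, $B$, and $\pm(k,1)/(k+1)$, so
\[
M=\max\big(|s|,\min(m_+,m_-)\big),\qquad m_\pm=\frac{1\mp(t+ks)}{k+1}.
\]
Define
\[
R(w)=\frac{w^{k+1}(w+1)^k}{(w-1)^k},\qquad
\tau=\frac1\pi\arg R=(k+1)\alpha-k\beta=\frac{t+qs+1}{2},
\]
and let $\Pi_j=\{p\in\Di^\circ:j<\tau<j+1\}$ for $-k\le j\le k$.

Outside $\Pi_0$ we have $c=M=|s|$, and on $\Pi_0$ we have $M=\min(m_+,m_-)$. The functions $m_\pm$ are
harmonic, and neither agrees with $|s|$ on all of $\partial\Pi_0$. By the strong maximum principle, $c<M$ on
$\Pi_0$. So $c$ is harmonic there. Its boundary values are $|s|=\alpha/k$ where $\tau=0$, and
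$|s|=(1-\alpha)/k$ where $\tau=1$.

Along a level segment of $\tau$ in $\Di^\circ$, the conjugate function $\log|R|$ is strictly monotone. Unless
it ends at a vertex, the segment joins a side $\alpha=0$ or $\beta=0$, where $R=\infty$, to a side $\alpha=1$
or $\beta=1$, where $R=0$. The vertices have integer $\tau$. Hence $\log R$ maps each $\Pi_j$ conformally onto
a full strip. For $w\in\Pi_0$, let $w_j\in\Pi_j$ be the point with $R(w_j)=R(w)$ if $j$ is even, and
$R(w_j)=\overline{R(w)}$ if $j$ is odd. We claim that
\begin{equation}\label{roots}
c=\frac1k\sum_{j=1}^k(-1)^{j+1}\big(\alpha(w_{-j})+1-\alpha(w_j)\big).
\end{equation}

Both sides are bounded and harmonic, so we compare their limits as $\tau\to0$ and $\tau\to1$ with $|R|=\rho$
fixed. Suppose that two of the points $w_j$ approach the same integer level of $\tau$ from opposite sides.
Then they have the same limit in $\Di$. It is the point of that level segment where $|R|=\rho$ if there is
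one, and otherwise the vertex at which the segment ends.

As $\tau\to0$, the pairs $(w_1,w_2),(w_3,w_4),\dots$ and $(w_{-2},w_{-3}),\dots$ merge in this way, and their
terms cancel. One of $w_k$ and $w_{-k}$ is left unpaired. If it is $w_k$, then $\alpha(w_k)\to1$, and if it is
$w_{-k}$, then $\alpha(w_{-k})\to0$. In either case its term vanishes. Finally, $w_{-1}$ merges with $w_0=w$,
which leaves $\alpha(w)/k$ as required. The case $\tau\to1$ follows from the symmetry $w\mapsto-1/w$, which
replaces $\alpha$, $\beta$, $\tau$ by $1-\alpha$, $1-\beta$, $1-\tau$. This proves \eqref{roots}.

The numbers $w_j$ for $j$ even and $\overline{w_j}$ for $j$ odd are the roots of $R(\,\cdot\,)=R(w)$. By
\eqref{roots}, $\pi c=\Im G$, where $G$ is a constant plus a linear combination of their logarithms. So $G'$ is
algebraic. The slope $(-\ep\xi,1-\ep)$ enters $\Pi_0$ when $-1/q<\xi<1$, and for these $\xi$ the function $r$ is
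analytic and algebraic by \eqref{support}. For the remaining $\xi$ we have $r=|\xi|$, and the lines
$\xi x+y=|\xi|$ miss $\Om$. By Lemma \ref{Lpolar}, the northern arctic curve lies on the envelope of an
algebraic family of lines. The southern curve is its image under a half turn.

Now let $q=3$, so that $k=1$. The roots of $\zeta^3+\zeta^2-R\zeta+R$ are $w$, $\zeta_1=\overline{w_{-1}}$, and
$\zeta_2=\overline{w_1}$. Thus
\[
\zeta_1+\zeta_2=-(w+1),\qquad\zeta_1\zeta_2=-\frac{w(w+1)}{w-1}.
\]
By \eqref{roots} we may take $G=\log(-\zeta_2/\zeta_1)$, and then
\[
2\cosh G=2-\frac{(\zeta_1+\zeta_2)^2}{\zeta_1\zeta_2}=2+u,\qquad
(wG')^2=\frac{u^2+4}{u(u+4)}.
\]
Substituting in \eqref{support} gives
\[
r^2=\frac{u(u^2+4)}{(u+4)(u+2)^2}=\frac{(1+\xi)(1+\xi^2)}{2(3-\xi)}.
\]
The point of tangency is $(r',\,r-\xi r')$. It equals $(\frac15,\frac25)$ at $\xi=-\frac13$ and $(1,0)$ at
$\xi=1$.\done

\section{Generalizations}\label{Gen}

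\subsection{A Counterexample Without Convexity}

The obstacle $M$ depends only on the convex hull of $\Om$, and this is why Theorem \ref{Pillow} needs
convexity. For $0<\delta<\frac12$, take
\[
f=g=\min\big(1-|x|,\ \delta+(1-2\delta)|x|\big).
\]
The limit shape of this pillow satisfies $h(0,0)\le2\delta$. Its convex hull does not depend on $\delta$ and
contains the $3$-pillow. The right side of \eqref{shape} increases with $M$, and for the $3$-pillow it is
positive at the origin by Lemma \ref{Lpolar}. So \eqref{shape} fails for small $\delta$.

\subsection{Conclusion}

Theorem \ref{PT} determines the limit shape of every simply connected region, including the nonconvex
generalized Aztec pillows, from subharmonic functions with known boundary values. The number of tilings then
follows from \eqref{VP}. We have turned that number into a Dirichlet energy only for convex pillows. We expect
a similar formula for a general region, with one term for each saddle of $h_p$, but we have not proved it.

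\end{document}
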